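\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\Leg}{\mathcal P_L}
\newcommand{\Legq}{\mathcal Q_L}
\newcommand{\VV}{\mathbf V}
\newcommand{\VW}{\mathbf W}
\newcommand{\VZ}{\mathbf Z}
\newcommand{\Ham}{\mathcal H}

\title{A Short Proof that the mKdV Flows of Legendrian Loops\\
in the 3-Sphere are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calini, Ivey and Musso proved that the Legendrian loops in the
pseudohermitian 3-sphere carry a symplectic structure, and that every
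equation of the mKdV hierarchy is the curvature evolution of a Hamiltonian
flow. We give a short, self-contained proof of this theorem. The hierarchy is
encoded in a formal unit vector in $\R^3$, and the Hamiltonian property of
all the flows follows by differentiating one $3\times3$ determinant. The
proof uses neither bi-Hamiltonian theory nor the variational calculus of
higher-order Lagrangians, and it gives the Hamiltonians explicitly.
\end{abstract}

\section{Introduction}

Many soliton equations describe how the curvature of a moving curve changes,
and it is often possible to see their Hamiltonian structure on the space of
curves itself. The standard example is the vortex filament hierarchy, which
is Hamiltonian for the Marsden--Weinstein form \cite{CKPP,MW}. The modified
Korteweg--de~Vries (mKdV) hierarchy arises in a similar way from motions of
curves in the plane and the 2-sphere \cite{DS,GP,LP}.

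This article concerns Legendrian curves in the unit sphere $S^3\subset\C^2$.
The main theorem of Calini, Ivey and Musso \cite[Section~3]{CIM} has two
parts. First, the volume form of $S^3$ induces a symplectic form on the space
of Legendrian loops, taken modulo reparametrization and rotation along the
Hopf fibers. Second, there are Hamiltonian flows in involution,
\[
\frac{\partial\gamma}{\partial t}=\VZ_n[\gamma],\qquad n\ge1,
\]
under which the curvature $k$ of $\gamma$ obeys the successive equations of
the mKdV hierarchy, beginning with $k_t=k_{sss}+\frac32k^2k_s$. We prove both
parts, as Theorems~\ref{symplectic} and~\ref{main}.

The original proof of the second part has two substantial ingredients. One is
the theory of Hamiltonian pairs \cite[Chapter~7]{Olver}, applied to a pair
containing a nonlocal operator. It supplies conserved densities whose
variational derivatives generate the hierarchy. The other is a formula for
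the first variation of a general integral $\int f(k,k_s,k_{ss},\dots)\ds$
under deformations that stretch the curve \cite[Lemma~3.7]{CIM}, which must
then be matched with the recursion operator. Kobayashi
\cite[Section~2.3]{Ko} has recently extended the construction to all Sasakian
3-space forms. His account is more concise, but it takes the same two
ingredients as its starting point.

The proof given here needs neither of them. We collect the components of the
flows in a formal series $X$ with values in $\R^3$, satisfying
\[
X\cdot X=1,\qquad X_x=A\times X,
\]
where $A$ is built from the speed, the curvature and a parameter $\lambda$.
The first equation allows the hierarchy to be constructed without taking
antiderivatives. Differentiating $\det(X,X_t,X_\lambda)$ shows that the flows
are Hamiltonian, and differentiating $X(\lambda)\cdot X(\mu)$ shows that they
are in involution. The Hamiltonians turn out to be combinations of the
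integrals of the tangential velocities, and length needs no separate
treatment. The only theorems we invoke are Stokes' theorem and the
finite-dimensional implicit function theorem.

These devices have a long history in soliton theory. Generating a hierarchy
from a quadratic relation goes back to Gelfand and Dikii \cite{GD}. Langer
\cite{La} developed the method for curves, and we also owe to his paper the
idea of looking for conserved integrals among the tangential components. Our
determinant formula is a form of Tu's trace identity \cite{Tu}, which Ma
\cite{Ma} has applied to $\mathfrak{so}(3)$. Chern, Kn\"oppel, Pedit and
Pinkall \cite{CKPP} obtain the filament Hamiltonians from a similar series by
way of a monodromy angle. What we add is the observation that, once the speed
of the curve is included in $A$, the trace identity by itself gives the whole
first variation needed for Legendrian loops.

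The article is arranged as follows:
\begin{itemize}\itemsep=0pt
\item[--] Section~\ref{sec2} describes the variations of a Legendrian curve
and their effect on speed and curvature.
\item[--] Section~\ref{sec3} treats the symplectic form, constructs the
hierarchy, and proves that the flows are Hamiltonian.
\item[--] Section~\ref{sec4} comments on the scope of the argument.
\end{itemize}

\section{Legendrian curves and their variations}\label{sec2}

\subsection{Frames and curvature}

We take the Hermitian product $\langle\,,\rangle$ on $\C^2$ to be linear in
its first argument. A smooth regular curve $\gamma(x)$ in $S^3$ is
\emph{Legendrian} if $\langle\gamma_x,\gamma\rangle=0$. Write
$\beta=|\gamma_x|$ for its speed and $\rd s=\beta\dx$ for arclength. A prime
denotes $\partial_s=\beta^{-1}\partial_x$, and $t$-derivatives are taken at
fixed $x$. With $T=\gamma'$, the pair $(\gamma,T)$ is a unitary basis of
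$\C^2$. Differentiating $\langle T,\gamma\rangle=0$ and
$\langle T,T\rangle=1$ gives
\begin{equation}\label{frenet}
T'=-\gamma+\ri kT
\end{equation}
for a real function $k$, the \emph{curvature}. Any vector field along
$\gamma$ that is tangent to $S^3$ can be written as
\begin{equation}\label{field}
\VV=(p+\ri q)T+\ri r\gamma,\qquad p,q,r\ \text{real}.
\end{equation}

\subsection{Variations}

Let $\Leg$ be the space of Legendrian curves of period $L$ in $x$. Its
tangent vectors are the velocities of smooth families in $\Leg$, and $\oint$
denotes integration over one period. The formulas in the next lemma are
equivalent to those of \cite[Section~3.1]{CIM}. They become shorter when one
varies $\beta k$ in place of $k$.

\begin{Lemma}\label{variation}
If a family of Legendrian curves, periodic or not, has velocity
\eqref{field}, then
\begin{equation}\label{var}
r'=2q,\qquad \beta_t=\beta\,(p'-kq),\qquad
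(\beta k)_t=\beta\,(q'+kp+2r)'.
\end{equation}
Conversely, along $\gamma\in\Leg$ every $L$-periodic field \eqref{field} with
$r'=2q$ is tangent to $\Leg$.
\end{Lemma}

\begin{proof}
Put $f=p+\ri q$. By \eqref{frenet}, the equation $(\beta T)_t=\VV_x$ reads
\[
\beta^{-1}\beta_t\,T+T_t=(f'+\ri kf+\ri r)\,T+(\ri r'-f)\,\gamma .
\]
Since $\langle T_t,\gamma\rangle=-\langle T,\VV\rangle=-\bar f$, the
$\gamma$-component gives $r'=2q$. Since $\langle T_t,T\rangle$ is imaginary,
the $T$-component gives the formula for $\beta_t$, along with
$\langle T_t,T\rangle=\ri(q'+kp+r)$. The nonzero complex determinant
$D=\det(\gamma,T)$ therefore satisfies
\[
D_x=\ri\beta k\,D,\qquad D_t=\ri(q'+kp+2r)\,D,
\]
and $D_{xt}=D_{tx}$ is the third formula.

For the converse, consider the curves
$\widehat\gamma=\mathrm e^{\ri tr}(\gamma\cos v+\ri T\sin v)$ in $S^3$, where
$v(x,t)$ is real. By \eqref{frenet},
\[
\langle\widehat\gamma_x,\widehat\gamma\rangle
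=\ri\beta\,\bigl(tr'-\sin2v+k\sin^2v\bigr).
\]
For small $t$, the implicit function theorem gives a smooth $L$-periodic $v$
for which this vanishes, with $v=0$ and $v_t=r'/2=q$ at $t=0$. The resulting
family in $\Leg$ has initial velocity $\ri qT+\ri r\gamma$. Reparametrizing
it by $x\mapsto x+tp/\beta$ adds $pT$.
\end{proof}

\section{Hamiltonian flows of mKdV type}\label{sec3}

\subsection{The symplectic form}

Let $\Legq$ be the quotient of $\Leg$ by orientation-preserving
reparametrizations and by the rotations
$\gamma\mapsto\mathrm e^{\ri\theta}\gamma$ with $\theta$ constant. The vectors
tangent to the orbits are the fields \eqref{field} with $q=0$ and $r$
constant. As in \cite{CIM}, a tangent vector to $\Legq$ is a tangent vector
to $\Leg$ modulo these, and a 2-form is \emph{symplectic} if it is closed and
has zero kernel. Identifying $\C^2$ with $\R^4$, with its complex
orientation, set
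\[
\Omega(\VV,\VW)=-\oint\det\nolimits_\R(\gamma,\gamma_x,\VV,\VW)\dx .
\]

\begin{Theorem}[{\cite[Theorem~3.2]{CIM}}]\label{symplectic}
The form $\Omega$ descends to a symplectic form on $\Legq$.
\end{Theorem}

\begin{proof}
Clearly $\Omega$ is invariant under the group. The basis
$(\gamma,\ri\gamma,T,\ri T)$ of $\R^4$ is orthonormal and positively oriented,
so $r'=2q$ and integration by parts give
\begin{equation}\label{omega}
\Omega(\VV,\VW)=\oint(r_Vq_W-q_Vr_W)\ds=\oint r_Vr_W'\ds=-2\oint q_Vr_W\ds .
\end{equation}
By Lemma~\ref{variation}, $r_V$ can be any periodic function. Thus $\VW$ lies
in the kernel exactly when $r_W$ is constant, that is, when $\VW$ is tangent
to the orbit.

Closedness follows by the usual argument for the Marsden--Weinstein form. Let
$\nu$ be the volume form of $S^3$, and let $\Phi\colon S^1\times B\to S^3$ be
any smooth family in $\Leg$ parametrized by a closed 3-ball $B$. By the
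definition of $\Omega$ and Stokes' theorem,
\[
\int_B\rd\Omega=\int_{\partial B}\Omega
=\pm\int_{S^1\times\partial B}\Phi^*\nu
=\pm\int_{S^1\times B}\Phi^*\rd\nu=0 .
\]
Since the family is arbitrary, $\rd\Omega=0$.
\end{proof}

We say that a vector field $\VW$ has \emph{Hamiltonian} $\Ham$ if
$\rd\Ham(\VV)=\Omega(\VV,\VW)$ for every tangent vector $\VV$.

\subsection{A generating series for the hierarchy}\label{series}

The \emph{mKdV hierarchy} consists of the equations $k_t=M_j$, where
\begin{equation}\label{mkdv}
M_1=k',\qquad M_{j+1}=M_j''+\bigl(k\,\partial_s^{-1}(kM_j)\bigr)' .
\end{equation}
Here $\partial_s^{-1}$ denotes the antiderivative that is a polynomial in
$k,k',k'',\dots$ without constant term. Its existence will be part of what we
prove. In this subsection $k$ and $\beta>0$ are arbitrary smooth functions,
which need not come from a curve.

Starting from $G_0=0$ and $N_0=1$, define polynomials in $k,k',k'',\dots$ for
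$j\ge1$ by
\begin{equation}\label{recursion}
G_j=G_{j-1}''+kN_{j-1},\qquad
2N_j=\sum_{a=1}^{j}G_aG_{j+1-a}
-\sum_{a=1}^{j-1}\bigl(N_aN_{j-a}+G_a'G_{j-a}'\bigr).
\end{equation}
By induction they have no constant term. The first few are
\[
G_1=k,\qquad N_1=\tfrac12k^2,\qquad G_2=k''+\tfrac12k^3,\qquad
N_2=kk''-\tfrac12(k')^2+\tfrac38k^4 .
\]
With $\lambda$ a formal variable, put
\[
G=\sum_{j\ge0}\frac{G_j}{(-\lambda^2)^{j}},\qquad
N=\sum_{j\ge0}\frac{N_j}{(-\lambda^2)^{j}},\qquad
X=(N,\,G',\,\lambda G),\qquad A=\beta\,(\lambda,\,0,\,-k).
\]
We compute with formal Laurent series in $\lambda^{-1}$, differentiating and
integrating term by term, so no question of convergence arises. The recursion
\eqref{recursion} says precisely that
\begin{equation}\label{unit}
G''+kN=-\lambda^2G,\qquad X\cdot X=1 .
\end{equation}

\begin{Lemma}\label{rotation}
We have $N'=kG'$ and $X_x=A\times X$. The hierarchy \eqref{mkdv} is well
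defined, and $M_j=G_j'$.
\end{Lemma}

\begin{proof}
By \eqref{unit},
\[
0=X\cdot X'=NN'+G'(G''+\lambda^2G)=N(N'-kG').
\]
The series $N=1+\cdots$ is invertible, so $N'=kG'$. Hence
\[
X'=(kG',\,-kN-\lambda^2G,\,\lambda G')=(\lambda,0,-k)\times X.
\]
Moreover $N_j=\partial_s^{-1}(kG_j')$ for $j\ge1$, so the derivative of
$G_{j+1}=G_j''+kN_j$ is the recursion \eqref{mkdv} for the sequence $G_j'$.
\end{proof}

The following lemma is the heart of the proof.

\begin{Lemma}\label{key}
Suppose that $k(x,t)$ and $\beta(x,t)$ are $L$-periodic in $x$. Then, for all
$j,m\ge0$,
\begin{gather}
\frac{\rd}{\rd t}\oint N_j\ds
=(1-2j)\oint\bigl(N_j\,\beta_t-G_j\,(\beta k)_t\bigr)\dx,\label{gradient}\\
\oint G_mG_j'\ds=0.\label{involution}
\end{gather}
\end{Lemma}

\begin{proof}
Differentiate $\det(X,X_t,X_\lambda)$ with respect to $x$, using
\[
X_x=A\times X,\qquad X_{tx}=A\times X_t+A_t\times X,\qquad
X_{\lambda x}=A\times X_\lambda+A_\lambda\times X .
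\]
The three terms containing $A$ itself add up to zero, because the map
$Y\mapsto A\times Y$ is traceless. For the other two, $X\cdot X=1$ implies
that $X_t$ and $X_\lambda$ are orthogonal to $X$, and that
$\det(X,C\times X,Y)=C\cdot Y$ for any $C$ and any $Y$ orthogonal to $X$. Thus
\[
\partial_x\det(X,X_t,X_\lambda)=A_t\cdot X_\lambda-A_\lambda\cdot X_t
=(A_t\cdot X)_\lambda-(A_\lambda\cdot X)_t .
\]
Integrating over a period and inserting the definitions of $A$ and $X$, we get
\[
\frac{\rd}{\rd t}\oint N\beta\dx
=\frac{\partial}{\partial\lambda}
\oint\lambda\,\bigl(N\beta_t-G\,(\beta k)_t\bigr)\dx .
\]
Since $\partial_\lambda\lambda^{1-2j}=(1-2j)\lambda^{-2j}$, comparing
coefficients gives \eqref{gradient}.

Next, let a tilde indicate that $\lambda$ is replaced by a second variable
$\mu$. Then
\[
(X\cdot\widetilde X)_x=\det(A-\widetilde A,X,\widetilde X)
=\beta\,(\lambda-\mu)\bigl(\mu G'\widetilde G-\lambda G\widetilde G'\bigr).
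\]
Integration by parts gives $(\lambda^2-\mu^2)\oint G\widetilde G'\ds=0$. As
$\R[[\lambda^{-1},\mu^{-1}]][\lambda,\mu]$ has no zero divisors,
\eqref{involution} follows.
\end{proof}

\subsection{The flows and their Hamiltonians}

Along a Legendrian curve with curvature $k$, define for $j,n\ge0$
\[
\VV_j=(N_j+\ri G_j')\,T+2\ri G_j\,\gamma,\qquad
\VZ_n=\sum_{j=0}^n(-4)^{n-j}\,\VV_j .
\]
These are the vector fields of \cite[Section~3.2]{CIM}; see
Remark~\ref{dictionary}. They satisfy $r'=2q$, so along loops they are tangent
to $\Leg$ by Lemma~\ref{variation}. They are invariant under the group and
hence descend to $\Legq$, as do the functionals
\[
\Ham_j=\frac{4}{1-2j}\oint N_j\ds,\qquad j\ge0 .
\]

\begin{Theorem}[{\cite[Section~3]{CIM}}]\label{main}
Let $n\ge1$.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] A Legendrian curve, periodic or not, that moves by $\VV_n$ or
$\VZ_n$ has $\beta_t=0$. Its curvature satisfies $k_t=M_{n+1}+4M_n$ in the
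first case and $k_t=M_{n+1}$ in the second.
\item[\rm(b)] On $\Legq$, the fields $\VV_n$ and $\VZ_n$ have the respective
Hamiltonians
\[
\sum_{j=0}^{n-1}(-4)^{n-1-j}\,\Ham_j\qquad\text{and}\qquad
\sum_{j=0}^{n-1}(n-j)(-4)^{n-1-j}\,\Ham_j .
\]
\item[\rm(c)] These Hamiltonians are in involution:
$\Omega(\VV_m,\VV_n)=\Omega(\VZ_m,\VZ_n)=0$ for all $m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Substitute $(p,q,r)=(N_j,G_j',2G_j)$ in \eqref{var}. By
Lemma~\ref{rotation}, this gives $\beta_t=0$ and
\[
k_t=(G_j''+kN_j+4G_j)'=M_{j+1}+4M_j
\]
for each $j\ge0$, where $M_0=0$. The formulas \eqref{var} are linear in the
velocity, and for $\VZ_n$ the sum telescopes to $M_{n+1}$.

(b) Let $\VV$ be any tangent vector, written as in \eqref{field}. Insert
\eqref{var} into \eqref{gradient} and integrate by parts:
\begin{align*}
\rd\Ham_j(\VV)
&=4\oint\Bigl(N_j\,(p'-kq)-G_j\,\bigl(q''+(kp)'+4q\bigr)\Bigr)\ds\\
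&=4\oint\Bigl(p\,(kG_j'-N_j')-q\,(G_j''+kN_j+4G_j)\Bigr)\ds\\
&=-4\oint q\,(G_{j+1}+4G_j)\ds
\;=\;\Omega(\VV,\VV_{j+1}+4\VV_j),
\end{align*}
the last step by \eqref{omega}. So $\VV_{j+1}+4\VV_j$ has Hamiltonian
$\Ham_j$. Since $\VV_0=T$ is zero on $\Legq$ and
\[
\sum_{j=0}^{n-1}(-4)^{n-1-j}(\VV_{j+1}+4\VV_j)=\VV_n-(-4)^n\VV_0,
\]
we obtain the Hamiltonian of $\VV_n$. In that of $\VZ_n$, each of the $n-j$
fields $\VV_{j+1},\dots,\VV_n$ contributes $(-4)^{n-1-j}\Ham_j$.

(c) By \eqref{omega} and \eqref{involution},
$\Omega(\VV_m,\VV_j)=4\oint G_mG_j'\ds=0$ for all $m,j\ge0$. The statement for
the $\VZ_n$ follows by bilinearity.
\end{proof}

For example, the field $\VZ_1=(\frac12k^2-4+\ri k')T+2\ri k\gamma$ induces the
mKdV equation, and its Hamiltonian $\Ham_0$ is four times the length. This is
\cite[Proposition~3.3]{CIM}. The field $\VZ_2$ induces the fifth-order
equation and has Hamiltonian $-2\oint(k^2+16)\ds$.

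\begin{Remark}\label{dictionary}
In \cite{CIM} the components $(p,q,r)$ of $\VV_j$, $j\ge1$, are given as
$\partial_s^{-1}(kM_j)$, $M_j$, and twice the variational derivative of the
$j$th mKdV density $\rho_j$. The first two agree with ours by
Lemma~\ref{rotation}. For the third, \eqref{gradient} with $\beta\equiv1$ says
that $G_j$ is the variational derivative of $N_j/(2j-1)$, so one can take
$\rho_j=N_j/(2j-1)$. The existence of these densities, which is an input to
the earlier proofs, is thus a by-product of this one.
\end{Remark}

\section{Discussion}\label{sec4}

We have derived the hierarchy, its Hamiltonians and their involutivity from a
unit solution of $X_x=A\times X$. This equation has a simple geometric
meaning. For real $\lambda>0$ it is, up to the order and signs of the
components, the Frenet system of a curve with speed $\beta$ and geodesic
curvature $k$ on a 2-sphere of radius $1/\lambda$. The value $\lambda=2$
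corresponds to the projection of $\gamma$ along the Hopf fibers. Because $A$
is linear in $\beta$ and $\beta k$, the variations of $k',k'',\dots$ never
have to be computed.

Section~\ref{series} makes no use of the ambient space. For Legendrian curves
in a Sasakian space form whose base has Gaussian curvature $c$, the only
change in \eqref{var} is that $(\beta k)_t=\beta\,(q''+(kp)'+cq)$; see
\cite[Section~2]{Ko}. The computation in part~(b) then gives
$\rd\Ham_j(\VV)=-4\oint q\,(G_{j+1}+cG_j)\ds$, so the same functionals
generate the hierarchy in that setting. The closure problem for stationary
curves, studied in \cite[Section~4]{CIM} and \cite{Ko}, is a separate question
that we have not considered.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{CIM}
Calini A., Ivey T., Musso E., mKdV-related flows for Legendrian curves in the
pseudohermitian 3-sphere, \emph{SIGMA} \textbf{20} (2024), 027, 30~pages,
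arXiv:2308.10125.

\bibitem{CKPP}
Chern A., Kn\"oppel F., Pedit F., Pinkall U., Commuting Hamiltonian flows of
curves in real space forms, arXiv:1809.01394.

\bibitem{DS}
Doliwa A., Santini P.M., An elementary geometric characterization of the
integrable motions of a curve, \emph{Phys. Lett.~A} \textbf{185} (1994),
373--384.

\bibitem{GD}
Gelfand I.M., Dikii L.A., Asymptotic behaviour of the resolvent of
Sturm--Liouville equations and the algebra of the Korteweg--de~Vries
equations, \emph{Russian Math. Surveys} \textbf{30} (1975), no.~5, 77--113.

\bibitem{GP}
Goldstein R.E., Petrich D.M., The Korteweg--de~Vries hierarchy as dynamics of
closed curves in the plane, \emph{Phys. Rev. Lett.} \textbf{67} (1991),
3203--3206.

\bibitem{Ko}
Kobayashi S., Hamiltonian Legendrian curve flows in Sasakian 3-space forms:
mKdV equations and pseudo-Hermitian geometry, arXiv:2611.39360.

\bibitem{La}
Langer J., Recursion in curve geometry, \emph{New York J. Math.} \textbf{5}
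(1999), 25--51.

\bibitem{LP}
Langer J., Perline R., The planar filament equation, arXiv:solv-int/9403001.

\bibitem{Ma}
Ma W.-X., A soliton hierarchy associated with $\mathrm{so}(3,\R)$,
\emph{Appl. Math. Comput.} \textbf{220} (2013), 117--122.

\bibitem{MW}
Marsden J., Weinstein A., Coadjoint orbits, vortices, and Clebsch variables
for incompressible fluids, \emph{Phys.~D} \textbf{7} (1983), 305--323.

\bibitem{Olver}
Olver P.J., Applications of Lie groups to differential equations, 2nd ed.,
\emph{Grad. Texts in Math.}, Vol.~107, Springer, New York, 1993.

\bibitem{Tu}
Tu G.-Z., The trace identity, a powerful tool for constructing the Hamiltonian
structure of integrable systems, \emph{J.~Math. Phys.} \textbf{30} (1989),
330--338.

\end{thebibliography}
\end{document}
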